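\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\epsilon}

\begin{document}

{\centering {\large\bf Asymptotic Inefficiency of Leave-One-Out Cross-Validation for Empirical Risk Minimizing Classifiers}\par}

\bigskip
\hrule
{\small
\begin{quotation}
\noindent
Cross-validation is the standard way to estimate the error rate of a classifier. Leave-one-out is often said to be more variable than $K$-fold cross-validation, but the existing theory for regular models finds no first-order difference. We show that there is one for classifiers that minimize the number of training errors. For any Vapnik--Chervonenkis class with a well-identified best classifier and a fixed order for breaking ties, the mean squared error of leave-one-out is asymptotically that of $K$-fold cross-validation plus one half of the hypothesis stability. For cutoff rules and linear classifiers in smooth models, this extra term has exact order $1/n$, and no way of breaking ties removes it. We find the constant for a single marker and for normal covariates. With two equally likely normal classes of equal variance, leave-one-out inflates the limiting mean squared error by more than 50\%, and the inflation grows linearly with the number of covariates.
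\end{quotation}}
\hrule
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Cross-validation estimates the error rate of a prediction rule by splitting the sample into $K$ folds and testing on each fold the rule fitted to the others. Leave-one-out is the case where $K$ equals the sample size $n$ (Lachenbruch and Mickey, 1968; Stone, 1974). Arlot and Celisse (2010) review the subject and describe the choice of $K$ as widely open.

The usual advice is to take five or ten folds, because leave-one-out is believed to have a larger variance (Efron, 1983; Kohavi, 1995; Hastie et al., 2009, Section 7.10). This belief rests mainly on simulations. We ask whether it is true, to first order, for a standard classifier under a fixed and regular distribution.

The existing theory falls into two groups. The first concerns smooth or stable procedures and does not support the belief. The variance decreases with $K$ in linear regression (Burman, 1989) and in least squares density estimation (Arlot and Lerasle, 2016). Central limit theorems were given by Dudoit and van der Laan (2005), Austern and Zhou (2020) and Bayle et al.\ (2020). Under the stability condition of Bayle et al., the asymptotic variance about the test error is the same for every $K$. O'Connell and Speiser (2026) conclude from second-order expansions that leave-one-out is generally the least variable choice under their conditions.

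The second group concerns general bounds and worst cases. Rogers and Wagner (1978) and Devroye and Wagner (1979) bounded the mean squared error (MSE) of leave-one-out by a multiple of $1/n$ plus the \emph{hypothesis stability}, which is the probability that one training point changes the prediction at a new point. For empirical risk minimization (ERM), Kearns and Ron (1999) proved bounds in probability comparable to those for the training error. Nachum et al.\ (2025, 2026) showed that the majority rule has an MSE of order $\sqrt K/n$ when the labels are fair coin tosses, and obtained a worst-case lower bound of that order for every ERM rule. In that example two optimal classifiers disagree everywhere. Larger inflation is possible for specially constructed rules (Nachum et al., 2025; see also arXiv:2612.41595). These results do not determine the leading term of the MSE when the best classifier is unique and is estimated consistently.

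We determine this term for ERM under the 0--1 loss. First, we prove that the excess MSE of leave-one-out is asymptotically one half of the hypothesis stability. For this class of rules, this answers the leave-one-out case of the question of Nachum et al.\ (2025) about which notion of stability governs the MSE. Second, we show that the excess cannot vanish along any exponential tilt of the distribution that moves the best classifier. Third, a local version of the tilt gives the size of the excess at a fixed distribution for cutoff rules and linear classifiers. We know of no earlier proof that leave-one-out is less efficient than $K$-fold cross-validation, to first order, in a regular classification model of fixed dimension.

Section 2 states the results, Section 3 evaluates them for normal populations, and Section 4 discusses what remains open. The regularity conditions and all proofs are in the Appendix.

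\section{MAIN RESULTS}

\subsection{Estimators of the Error Rate}

Let $Z_i=(X_i,Y_i)$, $i\ge1$, be independent with distribution $P$, where $Y_i\in\{0,1\}$, and let $S_n=\{Z_1,\ldots,Z_n\}$. Samples are multisets, and $S+z$ and $S-z$ denote the addition and removal of a point. For a classifier $h$ in a class $\cH$, put
\[
\ell_h(z)=I\{h(x)\ne y\},\qquad R(h)=P\ell_h,\qquad L_S(h)=\sum_{z\in S}\ell_h(z).
\]
Let $\rho(g,h)=P\{g(X)\ne h(X)\}$, $R^*=\inf_{\cH}R$ and $\sigma^2=R^*(1-R^*)$.

An \emph{ERM rule} assigns to each sample $S$ a minimizer $\hat h(S)$ of $L_S$ over $\cH$. It may use random numbers that are independent of the data. Write $\hat h_n=\hat h(S_n)$, and split $S_n$ by index into folds $F_1,\ldots,F_K$ whose sizes differ by at most one. The apparent, $K$-fold and leave-one-out estimators are
\[
\hat R_A=\frac{L_{S_n}(\hat h_n)}n,\qquad
\hat R_K=\frac1n\sum_{k=1}^KL_{F_k}\{\hat h(S_n-F_k)\},\qquad
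\hat R_L=\frac1n\sum_{i=1}^n\ell_{\hat h(S_n-Z_i)}(Z_i).
\]
For any of them, $\MSE(\hat R)=E\{\hat R-R(\hat h_n)\}^2$. Let $D_n=n(\hat R_L-\hat R_A)$.

Conditions C1 and C2 in the Appendix say that $\cH$ has finite Vapnik--Chervonenkis (VC) dimension and that all nearly optimal classifiers agree with one classifier $h^*$ outside a set of small probability. The first theorem provides the baseline for our comparisons.

\begin{theorem}
Assume C1 and C2, and fix $K\ge2$. For every ERM rule, as $n\to\infty$,\\
(a) $\sqrt n\{\hat R-R(\hat h_n)\}\to{\rm N}(0,\sigma^2)$ in distribution for $\hat R=\hat R_A$, $\hat R_K$ and $\hat R_L$;\\
(b) $n\MSE(\hat R_A)\to\sigma^2$ and $n\MSE(\hat R_K)\to\sigma^2$;\\
(c) $n\MSE(\hat R_L)=\sigma^2+\{1+o(1)\}E(D_n^2)/n+o(1)$.
\end{theorem}

The $K$-fold statements are in line with Dudoit and van der Laan (2005). By Part (a), limit distributions cannot distinguish the three estimators. Any excess MSE must come from samples whose probability tends to zero.

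\subsection{Mean Squared Error and Hypothesis Stability}

An ERM rule is \emph{ordered} if $\hat h(S)$ is always the first minimizer in a fixed total order on $\cH$. Examples are the smallest optimal cutoff point and the first minimizer in an enumeration of a countable class. The hypothesis stability is
\[
\beta_n=E\rho(\hat h_n,\hat h_{n+1}).
\]

\begin{theorem}
Assume C1 and C2. For every ordered ERM rule,
\begin{equation}\label{main}
n\MSE(\hat R_L)=\sigma^2+\{1+o(1)\}\frac{n\beta_n}{2}+o(1).
\end{equation}
The remainders are uniform over distributions that satisfy C2 with the same function $\omega$.
\end{theorem}

Thus the stability term in the Rogers--Wagner bound is present for every such rule, with constant $1/2$. Leave-one-out is as efficient as $K$-fold cross-validation if and only if $n\beta_n\to0$. The same expansions hold for the variances of the estimators, because their means and $R(\hat h_n)$ are within $o(n^{-1/2})$ of $R^*$ in $L_2$.

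The condition $n\beta_n\to0$ is in conflict with the ability to follow a change in the distribution. Let $\chi$ be a function with $\sup\chi-\inf\chi\le\tau$, where $0<\tau<\infty$, and consider the exponential tilts
\[
dP_\alpha(z)\propto\exp\{\alpha\chi(z)\}\,dP(z),\qquad 0\le\alpha\le1.
\]
For example, $\chi(z)=\tau y$ changes only the class prevalence. A subscript $\alpha$ marks a quantity computed under $P_\alpha$.

\begin{theorem}
Assume C1, and assume that every $P_\alpha$ satisfies C2. For every ordered ERM rule,
\[
\liminf_{n\to\infty}\int_0^1\{n\MSE_\alpha(\hat R_L)-\sigma_\alpha^2\}\,d\alpha\ \ge\ \frac{\rho_0(h_0^*,h_1^*)}{2\tau e^{\tau}}.
\]
\end{theorem}

This result needs neither a smooth parametrization nor a class that contains the Bayes classifier.

\subsection{Cutoff Points and Linear Classifiers}

We now fix the distribution. Let $X=(T,V)$, where $T$ is a real marker and $V\in\mathbb R^d$, and let
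\[
h_\theta(t,v)=I(t>\theta^Tv),\qquad\theta\in\Theta\subset\mathbb R^d.
\]
ERM is then the maximum score method of Manski (1975), and $V=1$ gives the choice of a cutoff point. Let $\theta^*$ be the optimal parameter, and let $f_y(t|v)$ be the joint density of $(T-\theta^{*T}V,Y)$ given $V=v$. Conditions C3 and C4 require $f_0$ and $f_1$ to cross smoothly at $t=0$. Define
\[
f(v)=f_0(0|v)+f_1(0|v),\qquad
H=E\big[\{f_1'(0|V)-f_0'(0|V)\}VV^T\big],
\]
and the norm $\|u\|_f=E\{f(V)|u^TV|\}$.

\begin{theorem}
Assume C3 and C4. Then C1 and C2 hold, and so do the following statements.\\
(a) Let $Q_1$ and $Q_2$ be symmetric matrices with $u^TQ_1u\le\|u\|_f^2\le u^TQ_2u$ for all $u$. For every ordered ERM rule,
\[
\tfrac12\tr(Q_1H^{-1})+o(1)\ \le\ n\MSE(\hat R_L)-\sigma^2\ \le\ \tfrac12\tr(Q_2H^{-1})+o(1).
\]
(b) There is a constant $\kappa>0$ such that every ERM rule, ordered or not, satisfies
\[
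\liminf_{n\to\infty}n\MSE(\hat R_L)\ge\sigma^2+\kappa.
\]
\end{theorem}

The matrix $Q_1$ can always be taken positive definite. When $\|\cdot\|_f$ is a Euclidean norm, Part (a) gives the exact limit. In particular, take $V=1$. Let $c$ be the optimal cutoff point, $p$ the density of $T$, and $\lambda(t)$ the log odds of $Y=1$ given $T=t$. Then $\|u\|_f=p(c)|u|$ and $H=p(c)\lambda'(c)/2$, so that
\begin{equation}\label{cutoff}
n\MSE(\hat R_L)\to R^*(1-R^*)+\frac{p(c)}{\lambda'(c)}.
\end{equation}

An informal calculation explains the order. The estimated cutoff point has error of order $n^{-1/3}$ (Kim and Pollard, 1990). With probability of order $n^{-1/3}$, two cutoff points this far apart have training errors that differ by at most one. Deleting an observation between them then hands the win to the cutoff point that misclassifies it. These errors occur together and add a term of order $n^{-1/3}$ to $\hat R_L$. The contribution to the MSE has order $n^{-1/3}\cdot n^{-2/3}=1/n$.

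\section{NORMAL POPULATIONS}

Let $P(Y=1)=1/2$ and $T=\theta^{*T}V+\mu(Y-1/2)+\varepsilon$, where $\mu>0$, $\varepsilon$ is standard normal, and $Y$, $V$ and $\varepsilon$ are independent. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Then $R^*=\Phi(-\mu/2)$, $f(v)=\phi(\mu/2)$ and $H=\mu\phi(\mu/2)E(VV^T)/2$. For an ordered rule, Theorem 4(a) gives
\[
n\MSE(\hat R_L)-\sigma^2\to
\begin{cases}
\phi(\mu/2)/\mu,&V=1,\\[2pt]
(2d/\pi)\,\phi(\mu/2)/\mu,&V\sim{\rm N}(0,I_d).
\end{cases}
\]
Table 1 evaluates these formulas. Since $\Phi(-x)<\phi(x)/x$ for $x>0$, the limiting ratio for a single cutoff point exceeds $3/2$ for every $\mu$. It is unbounded as $\mu\to0$, and with covariates it is unbounded as $d$ increases.

\begin{table}[ht]
\centering\small
\caption{Limit of $\MSE(\hat R_L)/\MSE(\hat R_K)$ for fixed $K$}
\medskip
\begin{tabular}{lcccc}
\hline
$\mu$&0.5&1&2&3\\ \hline
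$R^*$&0.401&0.309&0.159&0.067\\
Ratio for $V=1$&4.22&2.65&1.91&1.69\\
Ratio for $V\sim{\rm N}(0,I_{10})$&21.5&11.5&6.8&5.4\\ \hline
\end{tabular}
\end{table}

\section{Concluding Remarks}

For classifiers that minimize the training error, the common preference for a few folds has a first-order justification in terms of MSE. The loss of efficiency occurs in smooth models with a unique optimum. It is caused by occasional large overestimates, so the usual normal confidence interval remains asymptotically valid when $\sigma>0$.

Some questions remain. When $\|\cdot\|_f$ is not Euclidean, we bound the limiting excess on both sides but do not identify it. For rules that are not ordered, we prove only a positive lower bound. Under C3 and C4, the bound \eqref{fold} and Lemma 4(a) below show that $K$-fold cross-validation stays efficient when $K=o(n^{1/3})$. We have not determined the largest $K$ with this property.

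\section*{Appendix: Regularity Conditions and Proofs}

\subsection*{A.1 \ Regularity conditions}

All rules, sets and suprema below are assumed to be measurable. Let $\cH_\eps=\{h\in\cH:R(h)\le R^*+\eps\}$.

\medskip\noindent
{\bf C1}. The class $\cH$ has finite VC dimension.

\noindent
{\bf C2}. There are a classifier $h^*$, not necessarily in $\cH$, and a function $\omega$ with $\omega(\eps)\to0$ as $\eps\downarrow0$, such that $P(\Delta_\eps)\le\omega(\eps)$, where
\[
\Delta_\eps=\{(x,y):h(x)\ne h^*(x)\mbox{ for some }h\in\cH_\eps\}.
\]

\noindent
{\bf C3}. $V\ne0$ almost surely and $E|V|^2<\infty$. The densities $f_y(t|v)$ are uniformly bounded and differentiable at $t=0$. They satisfy $f_0(0|v)=f_1(0|v)$ and $|f_y(t|v)-f_y(0|v)|\le C|t|$ for a constant $C$.

\noindent
{\bf C4}. The set $\Theta$ is bounded and is dense in an open ball around $\theta^*$. The matrix $H$ is positive definite. For every $\eps>0$, $\inf\{R(h_\theta):\theta\in\Theta,\ |\theta-\theta^*|\ge\eps\}>R(h_{\theta^*})$.

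\medskip
Condition C2 implies $R(h^*)=R^*$. Conditions C3 and C4 are of the kind used in cube root asymptotics.

\subsection*{A.2 \ Some preparations}

Write $P_n$ for the empirical measure, $\ell_*=\ell_{h^*}$, and $\|\cdot\|_p$ for the $L_p$ norm of a random variable. The letters $c$ and $C$ denote positive constants that may change from line to line. An event holds \emph{with high probability} if its complement has probability $O(n^{-4})$.

We use two standard facts about VC classes. First, for a VC class of sets and any $\eps>0$, with high probability,
\begin{equation}\label{rel}
|P_n(G)-P(G)|\le\eps P(G)+C_\eps n^{-1}\log n\quad\mbox{for all $G$ in the class}
\end{equation}
(Boucheron et al., 2005, Theorem 5.1). We apply this to the sets $\{\ell_h=1\}$ and their pairwise differences. Second, let $a$ be a fixed function, and let $F$ be an envelope of $\{a(\ell_h-\ell_*):h\in\cH'\}$, where $\cH'\subset\cH$. For $p=2,4$,
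\begin{equation}\label{max}
\Big\|\sup_{h\in\cH'}|(P_n-P)\{a(\ell_h-\ell_*)\}|\Big\|_p\le Cn^{-1/2}\big\|(P_nF^2)^{1/2}\big\|_p
\end{equation}
(van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1). The constants do not depend on $P$. As a result, all remainder bounds in Sections A.2--A.4 depend on $P$ only through $\omega$.

Let $\cM(S)=\{h\in\cH:L_S(h)\le\min L_S+1\}$. This set contains all minimizers for $S$, $S+z$ and $S-z$. Put
\[
\xi_n=\sup_{h\in\cM(S_n)}\big\{R(h)-R^*+|P_n(\ell_h-\ell_*)|\big\}.
\]

\begin{lemma}
Assume C1 and C2. Almost surely, $\min_{\cH}P_n\ell_h\le P_n\ell_*$. For every $\eps>0$, $\cM(S_n)\subset\cH_\eps$ with high probability. Moreover, $\|\xi_n\|_4=o(n^{-1/2})$.
\end{lemma}

\begin{proof}
Almost surely, $\Delta_\eps$ contains no sample point when $\eps$ is small enough. This gives the first claim. Put $\zeta(h)=|(P_n-P)(\ell_h-\ell_*)|$. For $h\in\cM(S_n)$, it follows that
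\[
0\le R(h)-R^*\le\zeta(h)+1/n,\qquad-\zeta(h)\le P_n(\ell_h-\ell_*)\le1/n.
\]
The second claim now follows from \eqref{rel}. On that event, $\xi_n\le2\sup_{\cH_\eps}\zeta+2/n$, and always $\xi_n\le2$. By \eqref{max} with envelope $I_{\Delta_\eps}$, we get $\limsup\sqrt n\|\xi_n\|_4\le C\omega(\eps)^{1/4}$. Let $\eps\downarrow0$.
\end{proof}

For nonnegative sequences, write $x_n\approx y_n$ if $x_n-y_n=o(x_n+y_n+1/n)$. This is an equivalence relation. Call a function $\Upsilon$ of the sample \emph{local} if, for every $\eps>0$, we have $\Upsilon(S+z)=\Upsilon(S)$ whenever $z\notin\Delta_\eps$ and $\cM(S)\cup\cM(S+z)\subset\cH_\eps$.

\begin{lemma}
Assume C1 and C2. If $\Upsilon$ is local and $0\le\Upsilon(S)\le|S|^2$, then $E\Upsilon(S_{n+1})\approx E\Upsilon(S_n)$.
\end{lemma}

\begin{proof}
By exchangeability, locality and Lemma 1,
\begin{align*}
E[\Upsilon(S_{n+1})\{1-P_{n+1}(\Delta_\eps)\}]&=E\{\Upsilon(S_{n+1})I(Z_{n+1}\notin\Delta_\eps)\}\\
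&=\{1-P(\Delta_\eps)\}E\Upsilon(S_n)+O(n^{-2}).
\end{align*}
With high probability, $P_{n+1}(\Delta_\eps)\le\omega(\eps)+\eps$. Since $\eps$ is arbitrary, the result follows.
\end{proof}

Now consider an ordered rule. Write $g\prec_Sh$ if $L_S(g)<L_S(h)$, or if the two are equal and $g$ precedes $h$. For a sample $S$, let $A=\hat h(S)$ and $B_z=\hat h(S+z)$, and define
\[
U=\{z:B_z\ne A\},\quad W_z=\{z':\ell_A(z')=1,\ \ell_{B_z}(z')=0\},\quad G_z=\{z'\in U:B_{z'}=B_z\}.
\]
The points of $U$ are those whose addition changes the classifier. Both $W_z$ and $G_z$ are empty for $z\notin U$.

\begin{lemma}
(a) If $z\in U$, then $z\in G_z\subset W_z\subset U$.\\
(b) We have $z'\in G_z$ if and only if $z'\in W_z$ and $z\in W_{z'}$.
\end{lemma}

\begin{proof}
If $z\in U$, then $A\prec_SB_z$ and $B_z\prec_{S+z}A$, which forces $z\in W_z$. Applying this to each point of $G_z$ gives $G_z\subset W_z$. A point $z'\in W_z$ affects the comparison of $A$ and $B_z$ exactly as $z$ does. Hence $B_z\prec_{S+z'}A$, and $z'\in U$. This proves (a) and the necessity in (b).

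If $z'\in W_z$ and $z\in W_{z'}$, then $B_z$ and $B_{z'}$ are both correct at both points. They therefore compare in the same way on $S+z$ and on $S+z'$. Each comes first on one of these samples, so they are equal.
\end{proof}

From now on, $A$, $B_z$, $U$, $W_z$ and $G_z$ refer to $S=S_n$, and we write $Z=Z_{n+1}$ and $Z'=Z_{n+2}$. Thus $P(W_Z)$ is a random variable, while $\Pr$ denotes the overall probability. Define
\[
w_n=\Pr(Z'\in W_Z),\qquad q_n=\Pr(Z'\in G_Z)\le w_n.
\]

\subsection*{A.3 \ Proof of Theorem 1}

Put $\eta_n=\sqrt n\{\hat R_A-R(\hat h_n)\}$. Then $|\eta_n-\sqrt n(P_n-P)\ell_*|\le\sqrt n\,\xi_n$. Lemma 1 gives the claims for $\hat R_A$ and shows that $\|\eta_n\|_4$ is bounded.

Let $g_k=\hat h(S_n-F_k)$, which is independent of $F_k$. Conditioning on $g_k$ and using Minkowski's inequality, we obtain
\begin{equation}\label{fold}
\|\hat R_K-P_n\ell_*\|_2\le\max_k\Big[\{E\rho(g_k,h^*)/|F_k|\}^{1/2}+\|R(g_k)-R^*\|_2\Big].
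\end{equation}
The right side is $o(n^{-1/2})$ by Lemma 1 and C2. This gives the claims for $\hat R_K$.

For $\hat R_L$, we use the following observation, which goes back to Kearns and Ron (1999):
\begin{equation}\label{obs}
\mbox{if a minimizer of $L_S$ errs at $z\in S$, then every minimizer of $L_{S-z}$ errs at $z$.}
\end{equation}
Indeed, a minimizer of $L_{S-z}$ that is correct at $z$ would make at most $\min L_S-1$ errors on $S$. Hence $D_n\ge0$. Also,
\[
E\hat R_L=\frac1n\sum_iER\{\hat h(S_n-Z_i)\}\le R^*+E\xi_n,\qquad E\hat R_A\ge R^*-E\xi_n,
\]
so that
\begin{equation}\label{ED}
ED_n=o(\sqrt n).
\end{equation}
Since $\sqrt n\{\hat R_L-R(\hat h_n)\}=\eta_n+D_n/\sqrt n$, Part (a) follows. By H\"older's inequality and \eqref{ED},
\[
E|\eta_nD_n/\sqrt n|\le\|\eta_n\|_4\,\|D_n/\sqrt n\|_1^{1/2}\,\|D_n/\sqrt n\|_2^{1/2}=o\{1+E(D_n^2)/n\}.
\]
Expanding the square proves Part (c). \qed

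\subsection*{A.4 \ Proof of Theorem 2}

Put $x_n=E(D_n^2)/n^2$. By Theorem 1(c), it is enough to prove
\begin{equation}\label{chain}
x_n\approx q_n\approx w_n\approx\beta_n/2.
\end{equation}
We bound $x_n$ from below by $w_n$ and evaluate it separately in terms of $q_n$. Since $q_n\le w_n$, the two calculations must agree.

\emph{Step 1: Three approximations.} All members of $\cH_\eps$ have the same loss at a point outside $\Delta_\eps$. In the situation that defines locality, the added point therefore changes neither $A$ nor any $B_z$. So $\int P(W_z)\,dP(z)$ is local, and Lemma 2 gives $w_{n+1}\approx w_n$.

By Lemma 3(a), $D_{n+1}$ is the number of indices $i$ with $\hat h(S_{n+1}-Z_i)\ne\hat h_{n+1}$. Hence $\Pr(Z\in U)=ED_{n+1}/(n+1)=o(n^{-1/2})$. Multiplying \eqref{rel} by $I(Z\in U)$ and taking expectations gives
\begin{equation}\label{emp}
EP_n(W_Z)\approx w_n.
\end{equation}
Likewise, $EP_n(W_Z')\approx EP(W_Z')$ for $W_z'=\{\ell_A=0,\ \ell_{B_z}=1\}$. Since $B_z\in\cM(S_n)$, we have $|P_n(W_z)-P_n(W_z')|\le I(z\in U)/n$. Thus $\beta_n=EP(W_Z)+EP(W_Z')\approx2w_n$.

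\emph{Step 2: A lower bound.} Suppose that $Z\in U$ and $Z_i\in W_Z$ for some $i\le n$. Removing $Z_i$ from $S_{n+1}$ affects the comparison of $A$ and $B_Z=\hat h_{n+1}$ exactly as removing $Z$ does. Hence $A\prec_{S_{n+1}-Z_i}B_Z$, and $i$ is counted in $D_{n+1}$. By exchangeability,
\[
E(D_{n+1}^2)=(n+1)E\{I(Z\in U)D_{n+1}\}\ge n(n+1)EP_n(W_Z).
\]
Together with Step 1, this yields
\begin{equation}\label{lower}
x_{n+2}\ge w_n-o(w_n+1/n).
\end{equation}

\emph{Step 3: The covariance of two leave-one-out errors.} Consider the sample of size $m=n+2$. Two of its centered leave-one-out errors are
\[
e=\ell_{B_{Z'}}(Z)-R(B_{Z'}),\qquad e'=\ell_{B_Z}(Z')-R(B_Z).
\]
As in the stability arguments of Rogers and Wagner (1978) and Kumar et al.\ (2013), we compare them with $e_0=\ell_A(Z)-R(A)$ and $e_0'=\ell_A(Z')-R(A)$. Conditioning on $(S_n,Z')$ or on $(S_n,Z)$ shows that $E(ee_0')=E(e_0e')=E(e_0e_0')=0$. Put $k(z,z')=\ell_{B_z}(z')-\ell_A(z')$ and $r(z)=R(B_z)-R(A)$. Then
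\[
E(ee')=E\big[\{k(Z',Z)-r(Z')\}\{k(Z,Z')-r(Z)\}\big].
\]
If $z'\notin U$, then $k(z',\cdot)=0$ and $r(z')=0$. If $z'\in U$, then $\ell_A(z')=1$, and so $k(z,z')=-I(z'\in W_z)$. Lemma 3(b) now gives
\[
k(Z,Z')k(Z',Z)=I(Z'\in G_Z),\qquad|k(Z,Z')r(Z')|\le I(Z'\in W_Z)|r(Z')|.
\]
By Lemma 1, for every $\eps>0$ we have $\sup|r|\le\eps$ with high probability. Also, $E|r(Z)r(Z')|\le E\xi_n^2=o(1/n)$. Therefore
\[
E(ee')=q_n+o(w_n+1/n).
\]
The average of the $m$ centered errors has second moment $E(e^2)/m+(1-1/m)E(ee')$, and $E(e^2)\to\sigma^2$. This average differs from $\hat R_L-R(\hat h_m)$ by at most $\xi_m$. At sample size $m$, we conclude that
\[
\MSE(\hat R_L)=\sigma^2/m+q_n+o(w_n+1/n).
\]
Comparison with Theorem 1(c) gives $x_{n+2}=q_n+o(w_n+1/n)$. In view of \eqref{lower} and $q_n\le w_n$, we get $x_{n+2}\approx q_n\approx w_n\approx w_{n+2}$. With Step 1, this proves \eqref{chain}. \qed

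\subsection*{A.5 \ Proof of Theorem 3}

We first check that C2 holds with a common $\omega$. Fix $\alpha_0$ and $\eps>0$. For $\alpha$ near $\alpha_0$, we have $\sup_h|R_\alpha(h)-R_{\alpha_0}(h)|\le\eps$, and hence $\cH_{\eps,\alpha}\subset\cH_{3\eps,\alpha_0}$. At almost every point, $h_\alpha^*$ agrees with some member of $\cH_{\eps,\alpha}$. Therefore
\[
P_\alpha(\Delta_{\eps,\alpha})\le P_\alpha(\Delta_{3\eps,\alpha_0})\le e^\tau P_{\alpha_0}(\Delta_{3\eps,\alpha_0}).
\]
Compactness of $[0,1]$ gives $\sup_\alpha P_\alpha(\Delta_{\eps,\alpha})\to0$ as $\eps\downarrow0$. So \eqref{main} holds uniformly in $\alpha$.

Let $g_n(\alpha)=E_\alpha\rho_0(\hat h_{n+1},h_0^*)$. By Lemma 1, $g_n(0)\to0$ and $g_n(1)\to\rho_0(h_1^*,h_0^*)$. We differentiate the product density, as in the formula of Russo (1981). By exchangeability and the independence of $\hat h_n$ and $Z$,
\[
g_n'(\alpha)=(n+1)E_\alpha\big[\{\chi(Z)-P_\alpha\chi\}\{\rho_0(\hat h_{n+1},h_0^*)-\rho_0(\hat h_n,h_0^*)\}\big].
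\]
Since $|\chi-P_\alpha\chi|\le\tau$ and $\rho_0\le e^\tau\rho_\alpha$, this is at most $(n+1)\tau e^\tau\beta_{n,\alpha}$. Integrating over $\alpha$ and applying \eqref{main} completes the proof. \qed

\subsection*{A.6 \ Proof of Theorem 4}

Replacing $T$ by $T-\theta^{*T}V$, we may take $\theta^*=0$. Write $\ell_\theta=\ell_{h_\theta}$, $\hat h_n=h_{\hat\theta_n}$ and $\delta=n^{-1/3}$. For $z=(t,v,y)$, define
\[
\gamma(z)=|t|/|v|,\qquad\psi(z)=(2y-1)v/|v|,\qquad\Gamma=E\{f(V)VV^T/|V|\}.
\]
If $f(v)=0$, then both densities have a minimum at $t=0$, and their derivatives vanish there. Positive definiteness of $H$ therefore implies that $\Gamma$ is positive definite and that $\|\cdot\|_f$ is a norm.

The function
\[
(\ell_\theta-\ell_0)(z)=(2y-1)\{I(t\le\theta^Tv)-I(t\le0)\}
\]
vanishes when $\gamma(z)>|\theta|$, and C3 gives $P(\gamma\le r)\le Cr$. By dominated convergence, $P(\ell_\theta-\ell_0)=\theta^TH\theta/2+o(|\theta|^2)$. With C4, this shows that $R^*=R(h_0)$ and
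\begin{equation}\label{curv}
R(h_\theta)-R^*\ge c|\theta|^2\quad\mbox{on }\Theta.
\end{equation}
Thus C2 holds, and C1 holds because the classifiers are halfspaces.

Almost surely, for every $\theta$ the vectors $V_i$ with $T_i=\theta^TV_i$ are linearly independent. Every labeling of the sample produced by a point of the ball in C4 is then produced on a nonempty open subset of that ball. Hence adding the ball to $\Theta$ does not change the minimal training error.

Until the proof of Part (b), the rule is ordered. Let $u_z$ be the parameter of $B_z$ minus that of $A$, so that $U=\{z:u_z\ne0\}$. If $A=h_\theta$ and $B_z=h_{\theta'}$, then
\[
W_z=\{y=0,\ \theta^Tv<t\le\theta'^Tv\}\cup\{y=1,\ \theta'^Tv<t\le\theta^Tv\}.
\]
Let $\Omega_\eps$ be the event that all parameters in $\cM(S_n)$ have length at most $\eps$. It holds with high probability by Lemma 1 and \eqref{curv}. On $\Omega_\eps$, Condition C3 gives, for all $z$,
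\begin{equation}\label{local}
P(W_z)=\tfrac12\|u_z\|_f+O(\eps|u_z|),\qquad\int_{W_z}\psi\,dP=-\tfrac12\Gamma u_z+O(\eps|u_z|).
\end{equation}
In particular, $|u_z|\le CP(W_z)$ on $\Omega_\eps$ when $\eps$ is small.

\begin{lemma}
(a) For every ERM rule and all $r\ge\delta$, $\Pr(|\hat\theta_n|\ge r)\le C(r/\delta)^{-6}$.\\
(b) For an ordered rule and all $M\ge0$, $\Pr\{Z\in U,\ Z'\in U,\ \gamma(Z)\ge M\delta\}\le C/\{n(1+M)\}$.
\end{lemma}

\begin{proof}
For $r\ge\delta$, inequality \eqref{max} with envelope $I(\gamma\le2r)$ gives
\[
\Big\|\sup_{|\theta|\le2r}|(P_n-P)(\ell_\theta-\ell_0)|\Big\|_4\le C(r/n)^{1/2}.
\]
If $r\le|\hat\theta_n|<2r$, the supremum is at least $cr^2$ by Lemma 1 and \eqref{curv}. Markov's inequality and summation over dyadic values of $r$ prove (a).

For (b), put $a=\gamma I(\gamma\ge M\delta)$. By symmetry in $Z$ and $Z'$, the probability in question is at most
\[
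2\Pr\{Z\in U,\ \gamma(Z)\ge M\delta,\ \gamma(Z')\le\gamma(Z)\}\le CE\{a(Z)I(Z\in U)\}.
\]
Let $a_\theta=a(\ell_\theta-\ell_0)$. Since $I(Z\in U)=\ell_A(Z)-\ell_{B_Z}(Z)$, exchangeability gives
\[
E\{a(Z)I(Z\in U)\}=EPa_{\hat\theta_n}-EP_{n+1}a_{\hat\theta_{n+1}}.
\]
The function $a_\theta$ is zero if $|\theta|<M\delta$. Also, $|Pa_\theta|\le C|\theta|^3$, because $|f_1-f_0|\le C|t|$. By \eqref{max} with envelope $2rI(\gamma\le2r)$,
\[
\Big\|\sup_{|\theta|\le2r}|(P_{n+1}-P)a_\theta|\Big\|_2\le Cr^{3/2}n^{-1/2}.
\]
Consider the event that the estimator has length in $[r,2r)$, where $r\ge\delta$. By (a) and the Cauchy--Schwarz inequality, its contribution to either expectation is at most
\[
Cr^3(r/\delta)^{-6}+Cr^{3/2}n^{-1/2}(r/\delta)^{-3}\le Cn^{-1}(r/\delta)^{-3/2}
\]
in absolute value. Sum over $r=2^j\max(M,1)\delta$, $j\ge0$. If $M<1$, lengths below $\delta$ contribute at most a further $C/n$.
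\end{proof}

Lemmas 3(a) and 4(b), together with \eqref{chain} and \eqref{local}, imply
\begin{equation}\label{orders}
w_n=O(1/n),\qquad w_n-q_n=o(1/n),\qquad E|u_Z|=O(1/n),
\end{equation}
and
\begin{equation}\label{excess}
n\MSE(\hat R_L)-\sigma^2=nw_n+o(1)=\tfrac n2E\|u_Z\|_f+o(1).
\end{equation}
The next lemma identifies the average jump of the estimator with its response to a local exponential tilt.

\begin{lemma}
For an ordered rule, $nE\{u_Z\psi(Z)^T\}\to-H^{-1}\Gamma$.
\end{lemma}

\begin{proof}
Fix $M\ge1$, and put
\[
\psi_M=\psi I(\gamma\le M\delta),\qquad\Psi_n=\delta\sum_{i\le n+1}\{\psi_M(Z_i)-P\psi_M\}.
\]
Then $E|\Psi_n|^2\le CM$ and $P\psi_M\to0$. By \eqref{local} and Lemma 4(b),
\[
nE[|u_Z|I\{\gamma(Z)>M\delta\}]\le C/M+o(1).
\]
By exchangeability and the independence of $\hat\theta_n$ and $Z$,
\[
E(\delta^{-1}\hat\theta_{n+1}\Psi_n^T)=(n+1)E[u_Z\{\psi_M(Z)-P\psi_M\}^T].
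\]
These facts and \eqref{orders} give
\begin{equation}\label{trunc}
\big|nE\{u_Z\psi(Z)^T\}-E(\delta^{-1}\hat\theta_{n+1}\Psi_n^T)\big|\le C/M+o(1).
\end{equation}

Consider the process $\mathbb Z_n(s)=\delta\sum_{i\le n+1}(\ell_{\delta s}-\ell_0)(Z_i)$. Its mean converges to $s^THs/2$ uniformly on compact sets. For $|s|\le b$, the functions $\delta^{-1/2}(\ell_{\delta s}-\ell_0)$ form a VC class with envelope $\delta^{-1/2}I(\gamma\le b\delta)$. This envelope has a bounded second moment and is at most $n^{1/6}$. The squared $L_2(P)$ distance between two of the functions is at most $C|s-s'|$. The central limit theorem for classes that change with $n$ (van der Vaart and Wellner, 1996, Theorem 2.11.22) therefore applies. It shows that $(\mathbb Z_n,\Psi_n)$ converges weakly, uniformly on compact sets, to $(\mathbb Z,\Psi)$, where $\mathbb Z(s)=\mathbb G(s)+s^THs/2$. The pair $(\mathbb G,\Psi)$ is centered Gaussian, $\mathbb G$ is continuous with $\mathbb G(0)=0$, and C3 gives
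\[
E\{\mathbb G(s)-\mathbb G(s')\}^2=\|s-s'\|_f,\qquad c_M(s):=E\{\Psi\mathbb G(s)\}=\Gamma s\ \mbox{ for }|s|\le M.
\]
The process $\mathbb Z$ tends to infinity and has a unique minimizer $\hat s$ (Kim and Pollard, 1990, Lemmas 2.5 and 2.6). By Lemma 4(a), $\delta^{-1}\hat\theta_{n+1}$ has bounded moments of every order below six. Their argmax theorem (Theorem 2.7), applied to $\mathbb Z_n(s)+|x-\Psi_n|^2$ as a function of $(s,x)$, gives $(\delta^{-1}\hat\theta_{n+1},\Psi_n)\to(\hat s,\Psi)$ in distribution. Hence $\hat s$ has all moments below six and, by uniform integrability,
\begin{equation}\label{limit}
E(\delta^{-1}\hat\theta_{n+1}\Psi_n^T)\to E(\hat s\Psi^T).
\end{equation}

Take $a\in\mathbb R^d$ with $|a|=M^{-2}$, and let $\mathcal E=\exp\{a^T\Psi-E(a^T\Psi)^2/2\}$. Tilting the Gaussian law by $\mathcal E$ adds $a^Tc_M(s)$ to $\mathbb G(s)$. Thus $E(\hat s\mathcal E)=Es_1$, where $s_1$ minimizes $\mathbb Z(s)+a^Tc_M(s)$. Let $s_2$ minimize $\mathbb Z(s)+a^T\Gamma s$. Since $\mathbb G$ has stationary increments, completing the square shows that $s_2$ has the distribution of $\hat s-H^{-1}\Gamma a$. This is the shift property used for Brownian motion by Groeneboom (1989).

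The two criteria agree on $|s|\le M$, so $s_1=s_2$ unless one of them has length above $M$. Since $E(a^T\Psi)^2\le CM^{-3}$, each moment of $\mathcal E$ is bounded uniformly in $M$. By H\"older's inequality, so are the fifth moments of $s_1$ and $s_2$. Therefore $E|s_1-s_2|\le CM^{-4}$. Moreover, $\|\mathcal E-1-a^T\Psi\|_2\le CM^{-3}$. It follows that
\[
E(\hat s\Psi^T)a=Es_2-E\hat s+O(M^{-3})=-H^{-1}\Gamma a+O(M^{-3}).
\]
Hence $E(\hat s\Psi^T)=-H^{-1}\Gamma+O(1/M)$. Combine this with \eqref{trunc} and \eqref{limit}, and let $M\to\infty$.
\end{proof}

\emph{Proof of Part (a).} Fix a small $\eps$. Put $b_z=u_z/P(W_z)$ if $\Omega_\eps$ holds and $z\in U$, and $b_z=0$ otherwise. Then $|b_z|\le C$. The relation $z'\in G_z$ is symmetric and implies $b_z=b_{z'}$. Interchanging $Z$ and $Z'$ gives
\[
E\{b_Z\psi(Z)^TI(Z'\in G_Z)\}=E\{b_Z\psi(Z')^TI(Z'\in G_Z)\}.
\]
Replacing $G_Z$ by $W_Z$ changes each side by at most $C(w_n-q_n)=o(1/n)$. Integrating over $Z'$ and using \eqref{local} and \eqref{orders}, we obtain
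\[
nE\{u_Z\psi(Z)^T\}=-nE\Big(\frac{u_Zu_Z^T}{\|u_Z\|_f}\Big)\Gamma+O(\eps)+o(1),
\]
where the ratio is zero when $u_Z=0$. Since $\eps$ is arbitrary and $\Gamma$ is invertible, Lemma 5 yields
\[
nE\Big(\frac{u_Zu_Z^T}{\|u_Z\|_f}\Big)\to H^{-1}.
\]
Finally, $\|u\|_f$ lies between $\tr(Q_1uu^T)/\|u\|_f$ and $\tr(Q_2uu^T)/\|u\|_f$. Part (a) follows from \eqref{excess}.

\emph{Proof of Part (b).} Choose a countable dense subset $\Theta_0$ of $\Theta$, and let $U$, $W_z$, $w_n$ and $D_n$ refer to the ordered rule given by an enumeration of $\Theta_0$. Define
\[
\Lambda(S)=\max_{g,h}\#\{z\in S:\ell_g(z)=1,\ \ell_h(z)=0\},
\]
where $g$ and $h$ range over the minimizers of $L_S$ with parameters in $\Theta_0$. Write $\Lambda_n=\Lambda(S_n)$.

If $Z\in U$, then $L_{S_n}(B_Z)-L_{S_n}(A)$ is zero or one. So $A$ and $B_Z$ are both minimizers on $S_n$ or both minimizers on $S_{n+1}$. Hence $nP_n(W_Z)\le I(Z\in U)(\Lambda_n+\Lambda_{n+1})$. By exchangeability and the Cauchy--Schwarz inequality,
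\[
nEP_n(W_Z)\le E\{P(U)\Lambda_n\}+\frac{E(D_{n+1}\Lambda_{n+1})}{n+1}\le Cn^{-1/2}(\|\Lambda_n\|_2+\|\Lambda_{n+1}\|_2).
\]
Here we used $E\{P(U)^2\}=O(1/n)$ from Lemma 4(b), and $E(D_{n+1}^2)=O(n)$ from \eqref{chain} and \eqref{orders}. The left side is bounded away from zero by \eqref{emp}, \eqref{excess} and Part (a). The statistic $\Lambda^2$ is local, so Lemma 2 gives
\[
\kappa:=\min\Big\{1,\ \liminf_{n\to\infty}E(\Lambda_n^2)/n\Big\}>0.
\]

Now take any ERM rule on $\Theta$. With high probability, all minimizers lie in the ball of C4, and then the minima over $\Theta$ and $\Theta_0$ coincide. On this event, let $g$ and $h$ attain $\Lambda_n$. At least one of them errs at exactly $\min L_{S_n}+\Lambda_n$ sample points. By \eqref{obs}, each of these points is a leave-one-out error for the given rule. Thus $n(\hat R_L-\hat R_A)\ge\Lambda_n$ with high probability, and Theorem 1(c) completes the proof. \qed

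\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Arlot, S. and Celisse, A. (2010). A survey of cross-validation procedures for model selection. \emph{Statistics Surveys}, 4, 40--79.
\item Arlot, S. and Lerasle, M. (2016). Choice of $V$ for $V$-fold cross-validation in least-squares density estimation. \emph{Journal of Machine Learning Research}, 17(208), 1--50.
\item Austern, M. and Zhou, W. (2020). Asymptotics of cross-validation. arXiv:2001.11111.
\item Bayle, P., Bayle, A., Janson, L. and Mackey, L. (2020). Cross-validation confidence intervals for test error. \emph{Advances in Neural Information Processing Systems}, 33.
\item Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 9, 323--375.
\item Burman, P. (1989). A comparative study of ordinary cross-validation, $v$-fold cross-validation and the repeated learning-testing methods. \emph{Biometrika}, 76, 503--514.
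\item Devroye, L. and Wagner, T. J. (1979). Distribution-free inequalities for the deleted and holdout error estimates. \emph{IEEE Transactions on Information Theory}, 25, 202--207.
\item Dudoit, S. and van der Laan, M. J. (2005). Asymptotics of cross-validated risk estimation in estimator selection and performance assessment. \emph{Statistical Methodology}, 2, 131--154.
\item Efron, B. (1983). Estimating the error rate of a prediction rule: improvement on cross-validation. \emph{Journal of the American Statistical Association}, 78, 316--331.
\item Groeneboom, P. (1989). Brownian motion with a parabolic drift and Airy functions. \emph{Probability Theory and Related Fields}, 81, 79--109.
\item Hastie, T., Tibshirani, R. and Friedman, J. (2009). \emph{The Elements of Statistical Learning}, 2nd ed. Springer.
\item Kearns, M. and Ron, D. (1999). Algorithmic stability and sanity-check bounds for leave-one-out cross-validation. \emph{Neural Computation}, 11, 1427--1453.
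\item Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Annals of Statistics}, 18, 191--219.
\item Kohavi, R. (1995). A study of cross-validation and bootstrap for accuracy estimation and model selection. \emph{Proceedings of the 14th International Joint Conference on Artificial Intelligence}.
\item Kumar, R., Lokshtanov, D., Vassilvitskii, S. and Vattani, A. (2013). Near-optimal bounds for cross-validation via loss stability. \emph{Proceedings of the 30th International Conference on Machine Learning}.
\item Lachenbruch, P. A. and Mickey, M. R. (1968). Estimation of error rates in discriminant analysis. \emph{Technometrics}, 10, 1--11.
\item Manski, C. F. (1975). Maximum score estimation of the stochastic utility model of choice. \emph{Journal of Econometrics}, 3, 205--228.
\item Nachum, I., Urbanke, R. and Weinberger, T. (2025). The structure of cross-validation error: stability, covariance, and minimax limits. arXiv:2511.03554.
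\item Nachum, I., Urbanke, R. and Weinberger, T. (2026). Minimax limits of $k$-fold cross-validation via majority. arXiv:2605.25859.
\item O'Connell, N. S. and Speiser, J. L. (2026). A theory of cross-validation variance. arXiv:2611.14463.
\item Rogers, W. H. and Wagner, T. J. (1978). A finite sample distribution-free performance bound for local discrimination rules. \emph{Annals of Statistics}, 6, 506--514.
\item Russo, L. (1981). On the critical percolation probabilities. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 56, 229--237.
\item Stone, M. (1974). Cross-validatory choice and assessment of statistical predictions. \emph{Journal of the Royal Statistical Society, Series B}, 36, 111--133.
\item \emph{The variance of cross-validation in the proportional regime: exact laws and critical learners}. Preprint, arXiv:2612.41595.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
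\end{list}}

\end{document}
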